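# CHANGE-POINT TESTS AND LIMIT THEOREMS FOR NED SEQUENCES: A PROOF BY BLOCKS

Claude

*Autonomous unpublished manuscript*

This paper gives short proofs of the strong law of large numbers and the strong invariance principle of Ling (2007) for forward and backward sums of near-epoch dependent sequences, under weaker conditions. One lemma on blocks yields both theorems in both directions of time. The Darling–Erdős limit of the Wald change-point statistic then follows by comparison with a single Ornstein–Uhlenbeck process. An example shows that this last result, as originally stated, needs a boundedness condition at the last few split points. We prove it under that condition, and also without it when an arbitrarily slowly growing number of these points is omitted.

**1. Introduction.** Tests for a structural change at an unknown time are usually built, after Quandt [20], by maximizing a two-sample statistic such as Chow's [6] over the split point. The maximum diverges under the null hypothesis. One can either keep the split point away from the ends of the sample, as in Andrews [1], or normalize the maximum in the manner of Darling and Erdős [10]. The second course was taken by Yao and Davis [23] and Horváth [14] for independent data, by Davis, Huang and Yao [11] for autoregressions, and by Ling [18] for a general class of time series models.

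The difficulty is already visible in the AR(1) model $y_t=\phi y_{t-1}+\varepsilon_t$. The statistic at the split point $k$ depends on the scores

$$\sum_{t=1}^{k}y_{t-1}\varepsilon_t\qquad\text{and}\qquad\sum_{t=k+1}^{n}y_{t-1}\varepsilon_t,$$

and on the corresponding sums of $y_{t-1}^2$. Each sum must be approximated with an error that is small relative to its own length. The second score grows by taking in terms from the past, so forward limit theorems do not apply to it.

Ling [18] met this difficulty with a strong law of large numbers (SLLN) and a strong invariance principle (SIP) for backward sums of near-epoch dependent (NED) sequences. His proof of the SIP rewrites the backward sum as a forward martingale plus a remainder, and verifies the conditions of Eberlein's SIP [13]. It requires a dependence exponent $\nu\ge1/2$, and a further hypothesis when $\nu=1/2$. The two ends of the sample are then approximated separately and decoupled by another argument.

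We start from the fact that the sum over a fixed block has no direction. It suffices to approximate one block sum in $L^1$, using only the innovations of that block, with a gain of some power of its length. Blocks can then be laid out to the right or to the left, and their errors are added by the triangle inequality. No invariance principle is quoted, not even for independent variables, and every $\nu>0$ is covered by the same argument. When the blocks are laid out from both ends of the sample, a single i.i.d. normal sequence approximates all the scores. The decoupling step then disappears, and so does the use of a functional central limit theorem for the middle of the sample.

The ingredients are known. Coupling block sums one at a time goes back to Csörgő and Révész [8] and Berkes and Philipp [4], and our normal approximation uses the replacement method of Lindeberg [17]. The closest construction is that of Mies and Steland [19], who combine blocking with a Wasserstein bound for nonstationary series whose dependence coefficients are summable. Two-ended approximations, and the passage to the Ornstein–Uhlenbeck process, are standard in change-point theory; see [7] and [15].

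For Bernoulli shifts, the SIP of Aue, Hörmann, Horváth and Hušková [2] was used by Torgovitski [22] to obtain the Darling–Erdős limit when the dependence exponent exceeds 2. That range excludes the long-memory score of [18], for which $\nu=1/2$. Cuny and Merlevède [9] obtained SIPs with good rates for real-valued reverse martingales by Skorokhod embedding. Like [18], we seek only some polynomial rate.

Section 2 states the SLLN and the SIP, and Section 3 the result for the Wald test. Section 4 examines the additional condition, showing that Theorem 3.1 of [18] is false without it. Sections 5 and 6 contain the proofs.

We write $|\cdot|$ for the Euclidean norm of a vector or array, $\|\cdot\|_p$ for the $L^p$ norm, and $C$ for constants that may change from line to line. Intervals are intervals of integers. For a finite interval $I$ with $\#I$ points and a sequence $\{Z_t\}$, put

$$Z(I)=\sum_{t\in I}Z_t,\qquad Z^*(I)=\max_{J\subset I}|Z(J)|,$$

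where $J$ runs over subintervals. Finally, $\mathcal I_n$ is the family of all segments $[1,k]$ and $[k,n]$ with $1\le k\le n$.

**2. Limit theorems for forward and backward NED sums.** Let $\{\varepsilon_t:t\in\mathbb Z\}$ be independent, let $\mathcal F_t=\sigma\{\varepsilon_s:s\le t\}$, and let $X_t$ be an $\mathcal F_t$-measurable random vector in $R^m$. Conditional expectation given $\{\varepsilon_t:t\in I\}$ is denoted by $E_I$.

DEFINITION 2.1. The sequence $\{X_t\}$ is $L^p(\nu)$ NED if $\sup_t\|X_t\|_p<\infty$ and $\sup_t\|X_t-E_{(t-k,t]}X_t\|_p\le Ck^{-\nu}$ for all $k\ge1$.

THEOREM 2.1. *Suppose that $\{X_t\}$ has mean zero and is $L^p(\nu)$ NED with $p>1$ and $\nu>0$. For some $\delta>0$,*

$$\sup_{s\in\mathbb Z}\,E\sup_{k\ge1}\frac1{k^{1-\delta}}\left(\Big|\sum_{t=s+1}^{s+k}X_t\Big|+\Big|\sum_{t=s-k}^{s-1}X_t\Big|\right)<\infty .$$

*In particular, $k^{-1}\sum_{t=1}^kX_t$ and $k^{-1}\sum_{t=-k}^{-1}X_t$ are $o(k^{-\delta/2})$ a.s.*

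THEOREM 2.2. *Suppose that $\{X_t,\mathcal F_t\}$ is a martingale difference sequence with $EX_tX_t'=\Omega$ for all $t$, and is $L^p(\nu)$ NED with $p>2$ and $\nu>0$. There are $\delta>0$ and $C$ such that the following hold on an extension of the probability space.*

(a) *There are i.i.d. $N(0,\Omega)$ vectors $\{G_t:t\in\mathbb Z\}$ with*

$$E\sup_{k\ge1}\frac1{k^{1/2-\delta}}\left(\Big|\sum_{t=1}^{k}(X_t-G_t)\Big|+\Big|\sum_{t=-k}^{-1}(X_t-G_t)\Big|\right)\le C.$$

*In particular, both sums are $O(k^{1/2-\delta})$ a.s.*

(b) *For each $n$ there are i.i.d. $N(0,\Omega)$ vectors $G_1,\dots,G_n$, depending on $n$, with*

$$E\max_{I\in\mathcal I_n}\frac{|X(I)-G(I)|}{(\#I)^{1/2-\delta}}\le C .$$

REMARK 2.1. Theorems 2.1 and 2.2(a) contain Theorems 2.1 and 2.2 of [18]. The restriction $\nu\ge1/2$ and condition (2.1) of that paper are not needed, and the forward and backward approximations hold on the same space. Neither stationarity nor invertibility of $\Omega$ is assumed.

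**3. The Wald test for a change point.** Under the null hypothesis $H_0$, the data $y_1,\dots,y_n$ come from an $\mathcal F_t$-measurable, strictly stationary and ergodic solution of

$$y_t=f(\lambda_0,Y_{t-1},\varepsilon_t),\qquad Y_t=(y_t,y_{t-1},\dots).$$

Here $\{\varepsilon_t\}$ is i.i.d., and $\lambda_0$ is an interior point of a compact set $\Theta\subset R^m$.

Estimation is based on a measurable criterion $l_t(\lambda)=l(\lambda,Y_t)$. Its observable version $\widetilde l_t(\lambda)$ is obtained by replacing $y_0,y_{-1},\dots$ with a constant. Both are a.s. three times differentiable in $\lambda$. Put

$$D_t=\frac{\partial l_t}{\partial\lambda},\qquad P_t=-\frac{\partial^2l_t}{\partial\lambda\,\partial\lambda'},\qquad \Sigma=EP_t(\lambda_0),\qquad\Omega=ED_t(\lambda_0)D_t'(\lambda_0),$$

and define $\widetilde D_t$ and $\widetilde P_t$ from $\widetilde l_t$ in the same way. Let $g_n=\log\log\log\max\{e^e,n\}$. In the following assumptions, $\iota,\nu,\delta,c$ are some positive constants and $\Theta_0$ is some neighborhood of $\lambda_0$.

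ASSUMPTION 3.1.

(i) $E\sup_\Theta|l_t(\lambda)|<\infty$, and $\lambda_0$ is the only maximizer of $El_t(\lambda)$.

(ii) $\{D_t(\lambda_0),\mathcal F_t\}$ is a martingale difference sequence, and $\Omega>0$.

(iii) $\Sigma>0$ and $E\sup_{\Theta_0}|P_t(\lambda)|^{1+\iota}<\infty$.

(iv) $E\sup_{\Theta_0}|\partial P_t(\lambda)/\partial\lambda|^{1/2}<\infty$.

ASSUMPTION 3.2. $\{D_t(\lambda_0)\}$ is $L^{2+\iota}(\nu)$ NED, and $\{P_t(\lambda_0)\}$ is $L^{1+\iota}(\nu)$ NED.

ASSUMPTION 3.3.

(i) $E\sup_\Theta|l_t(\lambda)-\widetilde l_t(\lambda)|\le Ct^{-\nu}$.

(ii) The maximum of $(\#I)^{\delta-1/2}\big|\sum_{t\in I}[D_t(\lambda_0)-\widetilde D_t(\lambda_0)]\big|$ over $I\in\mathcal I_n$ with $\#I\ge g_n$ is $o_p(1)$.

(iii) $E\sup_{\Theta_0}|P_t(\lambda)-\widetilde P_t(\lambda)|\le Ct^{-\nu}$ and $\|D_t(\lambda_0)-\widetilde D_t(\lambda_0)\|_{1+\iota}\le Ct^{-1/2}\log^c(t+1)$.

These conditions are implied by Assumptions 3.1–3.3 of [18].

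For $I\in\mathcal I_n$, let $\hat\lambda_I$ maximize $\sum_{t\in I}\widetilde l_t(\lambda)$ over $\Theta$, and put

$$\hat\Sigma_I=\sum_{t\in I}\widetilde P_t(\hat\lambda_I),\qquad\hat\Omega_I=\sum_{t\in I}\widetilde D_t(\hat\lambda_I)\widetilde D_t'(\hat\lambda_I).$$

For a split point $k$, let

$$\Delta_k=\hat\lambda_{[1,k]}-\hat\lambda_{(k,n]},\qquad\hat\Sigma_n(k)=\hat\Sigma_{[1,k]}+\hat\Sigma_{(k,n]},\qquad\hat\Omega_n(k)=\hat\Omega_{[1,k]}+\hat\Omega_{(k,n]}.$$

The Wald statistic and its normalized maximum are

$$W_n(k)=\frac{k(n-k)}{n^2}\,\Delta_k'\,\hat\Sigma_n(k)\hat\Omega_n^{-1}(k)\hat\Sigma_n(k)\,\Delta_k,\tag{3.1}$$

$$\widehat W_n(m)=\max_{m<k<n-m}\frac{W_n(k)-b_n(m)}{a_n(m)}.\tag{3.2}$$

Here $a_n(m)=B_n/A_n^2$ and $b_n(m)=B_n^2/A_n^2$, where

$$A_n=(2\log\log n)^{1/2},\qquad B_n=2\log\log n+\tfrac m2\log\log\log n-\log\Gamma(m/2).$$

An estimator based on a bounded number of observations need not lie in $\Theta_0$, and the assumptions say nothing about $\widetilde P_t$ outside $\Theta_0$. We therefore consider the condition

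$$\hat\Sigma_{(n-j,n]}=O_p(n)\qquad\text{for each fixed }j>m.\tag{3.3}$$

THEOREM 3.1. *Let $H_0$ and Assumptions 3.1–3.3 hold.*

(a) *Under (3.3), $P[\widehat W_n(m)\le x]\to\exp(-2e^{-x/2})$ for every $x\in R$.*

(b) *Whether or not (3.3) holds, the same limit is obtained if the maximum in (3.2) is taken over $m<k<n-j_n$, where $j_n\le\log n$ tends to infinity arbitrarily slowly.*

REMARK 3.1. The conclusion of (a) is that of Theorem 3.1 in [18], where (3.3) is not assumed. Section 4 shows that the condition cannot simply be deleted. It is mild, since it allows a sum of $j$ terms to be of order $n$, and it holds whenever $\sup_\Theta|\widetilde P_t(\lambda)|=O_p(t)$. Now $\sup_\Theta|P_t(\lambda)|$ is stationary and a.s. finite. Hence (3.3) is automatic if $l$ involves finitely many lags, or if the first bound in Assumption 3.3(iii) holds with $\Theta$ in place of $\Theta_0$.

**4. Condition (3.3) in two models.** In the long-memory FARIMA model of [18], $\widetilde l_t=-\widetilde\varepsilon_t^{\,2}(\lambda)/2$. The residual $\widetilde\varepsilon_t(\lambda)$ and its first two derivatives are linear filters of $y_t,\dots,y_1$ whose coefficients are dominated, uniformly on $\Theta$, by a summable sequence. Thus $E\sup_\Theta|\widetilde P_t(\lambda)|\le C$, and (3.3) holds. The application in [18] is therefore unaffected.

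The second model is artificial, but it satisfies every hypothesis of Theorem 3.1 in [18].

EXAMPLE 4.1. Let $y_t=\lambda_0+\varepsilon_t$ with $\lambda_0=0$ and $P(\varepsilon_t=\pm1)=1/2$. Take $\Theta=[-2,2]$, $\Theta_0=(-1/2,1/2)$, and zero initial values. Choose a smooth $\psi$ supported in $[-1/2,1/2]$ with $0\le\psi\le\psi(0)=1$ and $\psi''(0)=-1$. If $Y_t$ has exactly $N$ nonzero coordinates, define

$$l(\lambda,Y_t)=-\tfrac12(y_t-\lambda)^2+N^{-1}\psi\big(N^2(\lambda-1)\big),$$

where the last term is omitted for $N=0$ and $N=\infty$. Then

$$l_t(\lambda)=-\tfrac12(y_t-\lambda)^2,\qquad\widetilde l_t(\lambda)=l_t(\lambda)+t^{-1}\psi\big(t^2(\lambda-1)\big).$$

The criterion $l_t$ is a bounded function of $\lambda$ and $\varepsilon_t$ alone, with $D_t(0)=\varepsilon_t$ and $P_t=1$. Also $|\widetilde l_t-l_t|\le1/t$ on $\Theta$, and $\widetilde l_t=l_t$ on $\Theta_0$. So Assumptions 3.1–3.3 hold, both as stated above and as stated in [18].

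Take $k=n-2$ and consider the event $y_{n-1}=y_n=1$, which has probability $1/4$. On this event $\hat\lambda_{(k,n]}=1$, and $\widetilde D_t(1)=0$ and $\widetilde P_t(1)=1+t^3$ for $t=n-1,n$. By Lemma 6.2 below, with probability tending to one, $\hat\lambda_{[1,k]}$ lies in $\Theta_0$ and hence equals the mean of $y_1,\dots,y_k$. Then

$$|\Delta_k|\ge1/2,\qquad 0<\hat\Omega_n(k)\le n,\qquad\hat\Sigma_n(k)\ge n^3,$$

so that $W_n(n-2)\ge(n-2)n^3/2$. It follows that $\liminf_nP[\widehat W_n(1)>x]\ge1/4$ for every $x$, and $\widehat W_n(1)$ has no limit distribution. The step of [18] that fails here is Lemma 6.4(b).

**5. Proofs of Theorems 2.1 and 2.2.** The first lemma passes from blocks to partial sums. It is used with $h=1$ for the SLLN and with $h=1/2$ for the SIP.

LEMMA 5.1. *Let $0<\gamma\le h\le1$ and $p>1/h$. Fix an integer $r\ge1+1/\gamma$, and put $I_j=((j-1)^r,j^r]$. Suppose that random vectors $Z_1,Z_2,\dots$ satisfy*

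$$E|Z(I_j)|\le M(\#I_j)^{h-\gamma},\qquad\|Z^*(I_j)\|_p\le M(\#I_j)^h,\qquad j\ge1.$$

*Then $E\sup_{k\ge1}k^{\delta-h}|Z([1,k])|\le CM$, where $\delta\in(0,h)$ and $C$ depend only on $h$, $p$ and $r$.*

PROOF. Choose $0<\theta<h-1/p$, and put $\delta=\theta/r$ and $w_j=j^{\theta-rh}$. If $k\in I_j$, then $k\ge(j/2)^r$, so $k^{\delta-h}\le2^rw_j$. Since $w_j$ decreases,

$$\sup_kk^{\delta-h}|Z([1,k])|\le2^r\sum_jw_j|Z(I_j)|+2^r\Big(\sum_j[w_jZ^*(I_j)]^p\Big)^{1/p}.$$

We have $\#I_j\le rj^{r-1}$ and $(r-1)\gamma\ge1$. The expectation of the right side is therefore at most

$$CM\sum_jj^{\theta-h-1}+CM\Big(\sum_jj^{(\theta-h)p}\Big)^{1/p},$$

and both series converge. □

Both block estimates use the following construction. Given an interval $I$, let $q=\lceil(\#I)^{1/2}\rceil$. Cut $I$ into at most $q$ intervals $J$, each with at most $q$ points, and put

$$\xi_J=E_JX(J),\qquad\xi=\sum_J\xi_J .$$

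The $\xi_J$ are independent and have mean zero. If $t$ is the $i$th point of $J$, then $E_JX_t=E_{(t-i,t]}X_t$, because the later innovations are independent of $\mathcal F_t$. Hence

$$\|X_t-E_JX_t\|_p\le Ci^{-\nu}.\tag{5.1}$$

PROOF OF THEOREM 2.1. Decreasing $p$ and then $\nu$, we may assume $p\le2$ and $\nu\le1-1/p$. By (5.1), $E|X(I)-\xi|\le Cq^{2-\nu}$. The von Bahr–Esseen inequality [3], applied to each coordinate, gives

$$E|\xi|^p\le C\sum_JE|\xi_J|^p\le Cq^{1+p}.$$

Thus $E|\xi|\le Cq^{1+1/p}\le Cq^{2-\nu}$, and for every interval $I$,

$$E|X(I)|\le C(\#I)^{1-\nu/2},\qquad\|X^*(I)\|_p\le\sum_{t\in I}\|X_t\|_p\le C\,\#I.$$

Apply Lemma 5.1, with $h=1$ and $\gamma=\nu/2$, to $Z_t=X_{s+t}$ and to $Z_t=X_{s-t}$. □

For Theorem 2.2 we may similarly assume $p\le3$ and $\nu\le1/2-1/p$. Adjoin to the probability space i.i.d. uniform variables $\{U_t\}$ independent of $\{\varepsilon_t\}$. We need two standard facts about laws on Euclidean spaces.

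- *Kantorovich–Rubinstein duality* ([12], Section 11.8). For two laws with finite means, the minimum of $E|\xi-\zeta|$ over all couplings equals the supremum of $E\varphi(\xi)-E\varphi(\zeta)$ over 1-Lipschitz functions $\varphi$.
- *Transfer* ([16], Theorem 6.10). Any joint law for a pair $(\xi,\eta)$ can be realized by taking $\eta$ to be a measurable function of $\xi$ and an independent uniform variable.

LEMMA 5.2. *For every interval $I$, there are i.i.d. $N(0,\Omega)$ vectors $G_t$, $t\in I$, that are functions of $\{(\varepsilon_t,U_t):t\in I\}$ and satisfy*

$$E|X(I)-G(I)|\le C(\#I)^{1/2-\nu/2},\qquad\|(X-G)^*(I)\|_p\le C(\#I)^{1/2},$$

*with $C$ independent of $I$.*

PROOF. The inequalities of Doob and Burkholder give $\|X^*(I)\|_p\le C(\#I)^{1/2}$, and the same bound for any i.i.d. $N(0,\Omega)$ sequence. So only the first estimate needs proof.

If $t$ is the $i$th point of $J$, independence of the innovations gives

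$$E(E_JX_t\mid\mathcal F_{t-1})=E_{(t-i,t-1]}X_t=E_{(t-i,t-1]}E(X_t\mid\mathcal F_{t-1})=0.$$

The errors in (5.1), for $t\in I$, are therefore martingale differences, and hence orthogonal. Consequently,

$$\|X(J)-\xi_J\|_2^2\le Cq^{1-2\nu},\qquad\|X(I)-\xi\|_2\le Cq^{1-\nu}.\tag{5.2}$$

The vector $\xi_J$ is a conditional expectation of $X(J)$, whose covariance is $(\#J)\Omega$. Thus

$$|\operatorname{Cov}\xi_J-(\#J)\Omega|=|\operatorname{Cov}(X(J)-\xi_J)|\le Cq^{1-2\nu},\qquad\|\xi_J\|_p\le Cq^{1/2}.\tag{5.3}$$

Let $\zeta_J\sim N(0,(\#J)\Omega)$ be independent of each other and of the $\xi_J$, and put $\zeta=\sum_J\zeta_J$. Let $\varphi$ be 1-Lipschitz, and let $\varphi_\sigma$ be its convolution with the $N(0,\sigma^2I_m)$ density. Then

$$|\varphi-\varphi_\sigma|\le C\sigma,\qquad|\nabla^2\varphi_\sigma|\le C\sigma^{-1},\qquad|\nabla^3\varphi_\sigma|\le C\sigma^{-2}.$$

The remainder in the second-order Taylor expansion of $\varphi_\sigma(x+y)$ about $x$ is thus at most

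$$C\min\{|y|^2/\sigma,\ |y|^3/\sigma^2\}\le C\sigma^{1-p}|y|^p .$$

In $E\varphi_\sigma(\xi)$, replace the $\xi_J$ by the $\zeta_J$ one at a time, each time expanding about the sum of the other terms. The linear terms have mean zero, and (5.3) bounds the quadratic terms and the remainders. There are at most $q$ replacements, so

$$|E\varphi(\xi)-E\varphi(\zeta)|\le C\sigma+Cq\big(\sigma^{-1}q^{1-2\nu}+\sigma^{1-p}q^{p/2}\big).$$

Take $\sigma=q^{1-\nu}$. Since $\nu\le1/2-1/p$, the right side is at most $Cq^{1-\nu}$.

By duality, the laws of $\xi$ and $\zeta$ have a coupling with $E|\xi-\zeta|\le Cq^{1-\nu}$. Given this pair, draw $(G_t)_{t\in I}$ from the conditional law of i.i.d. $N(0,\Omega)$ vectors given that their sum is $\zeta$. By transfer, the resulting joint law of $\xi$ and $(G_t)$ is realized with $(G_t)$ a function of our original $\xi$ and $U_{\min I}$. The estimate now follows from (5.2). □

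PROOF OF THEOREM 2.2. If Lemma 5.2 is applied to each member of a partition into intervals, the resulting $G_t$ are i.i.d., because different intervals use different pairs $(\varepsilon_t,U_t)$. Let $I_j$ be as in Lemma 5.1, with $h=1/2$ and $\gamma=\nu/2$.

For (a), partition $\mathbb Z$ into $\{0\}$ and the intervals $I_j$ and $-I_j$. Apply Lemma 5.1 to $Z_t=X_t-G_t$ and to $Z_t=X_{-t}-G_{-t}$.

For (b), partition the left half $[1,\lceil n/2\rceil]$ by its intersections with the $I_j$, and the right half by its intersections with the intervals $n+1-I_j$. Apply Lemma 5.1 to each half, starting from its outer end and setting $Z_t=0$ once the half is exhausted. This proves the bound for those $I\in\mathcal I_n$ that lie in one half. For any other $I\in\mathcal I_n$, the sum over $I$ equals the sums over the two halves minus the sum over $[1,n]\setminus I$. Each of these three sets is empty or is a segment already treated, and none is longer than $I$. □

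**6. Proof of Theorem 3.1.** We may assume $\iota\le1$. For $I\in\mathcal I_n$, write $\ell=\#I$. The notation $R_I=O_u(\ell^a)$ means that

$$\max\{\ell^{-a}|R_I|:I\in\mathcal I_n,\ \ell\ge g_n\}=O_p(1).$$

The constant $\delta>0$ may be decreased finitely many times.

For a stationary sequence, the sums over $(n-\ell,n]$, $\ell\le n$, have the same joint law as the sums over $(-\ell,0]$. The inverse of an ergodic shift is ergodic, so the ergodic theorem applies to both kinds of segment. In particular,

$$w(I)=O_u(\ell)\quad\text{if $\{w_t\}$ is stationary, ergodic and integrable.}\tag{6.1}$$

The next lemma handles the initial values.

LEMMA 6.1. *If $w_t\ge0$ and $Ew_t\le Ct^{-\kappa}$, then $\sup_nE\max_{I\in\mathcal I_n}\ell^{a-1}w(I)<\infty$ for $0<a<\min(\kappa,1)$.*

PROOF. Put $s_t=\min(t,n+1-t)$. If $t\in I$, then $\ell\ge s_t$. The maximum is thus at most $\sum_{t\le n}s_t^{a-1}w_t$, whose expectation is at most $2C\sum_{s\ge1}s^{a-1-\kappa}$. □

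LEMMA 6.2. *For every $\eta>0$,*

$$\lim_{N\to\infty}\sup_nP\big(|\hat\lambda_I-\lambda_0|>\eta\text{ for some }I\in\mathcal I_n\text{ with }\ell\ge N\big)=0.$$

PROOF. The uniform ergodic theorem [21] states that averages of a stationary ergodic sequence of continuous functions on a compact set, with integrable supremum norm, converge uniformly a.s. to their mean. Applied in both directions, it shows that

$$\max_{I\in\mathcal I_n,\ \ell\ge N}\ \sup_\Theta\Big|\frac1\ell\sum_{t\in I}l_t(\lambda)-El_1(\lambda)\Big|\to0$$

in probability as $N\to\infty$, uniformly in $n$. By Lemma 6.1 and Assumption 3.3(i), the same holds with $\widetilde l_t$ in the sum. The function $El_1(\lambda)$ is continuous on the compact set $\Theta$ and has its only maximum at $\lambda_0$, which gives the assertion. □

From now on, $G_1,\dots,G_n$ are the vectors of Theorem 2.2(b) for $X_t=D_t(\lambda_0)$.

LEMMA 6.3. *For some $\delta>0$:*

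(a) $\Sigma(\hat\lambda_I-\lambda_0)=\ell^{-1}G(I)+O_u(\ell^{-1/2-\delta})$;

(b) $\hat\Sigma_I=\ell\Sigma+O_u(\ell^{1-\delta})$;

(c) $\hat\Omega_I=\ell\Omega+O_u(\ell^{1-\delta})$.

PROOF. Fix a closed ball $\Theta_1$ centered at $\lambda_0$ and contained in the interior of $\Theta_0\cap\Theta$. Put

$$H_t=\sup_{\Theta_1}|P_t|,\qquad Q_t=\sup_{\Theta_1}|\partial P_t/\partial\lambda|,\qquad e_t=\sup_{\Theta_1}|\widetilde P_t-P_t|.$$

For $\lambda\in\Theta_1$ and $0<\alpha<1$,

$$|P_t(\lambda)-P_t(\lambda_0)|\le\min\{2H_t,\ Q_t|\lambda-\lambda_0|\}\le(2H_t)^{1-\alpha}Q_t^\alpha\,|\lambda-\lambda_0|^\alpha .$$

Choose $\alpha$ so small that $(1-\alpha)/(1+\iota)+2\alpha\le1$. Then $H_t^{1-\alpha}Q_t^\alpha$ is integrable by Hölder's inequality. Apply (6.1) to this sequence, Theorem 2.1 to $P_t(\lambda_0)-\Sigma$, and Lemma 6.1 to $e_t$. We obtain, simultaneously for all $\lambda\in\Theta_1$,

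$$\Big|\frac1\ell\sum_{t\in I}\widetilde P_t(\lambda)-\Sigma\Big|\le O_u(\ell^{-\delta})+O_u(1)|\lambda-\lambda_0|^\alpha .\tag{6.2}$$

Theorem 2.2(b), Assumption 3.3(ii) and the law of the iterated logarithm for $\{G_t\}$ give, for every $\epsilon>0$,

$$\sum_{t\in I}\widetilde D_t(\lambda_0)=G(I)+O_u(\ell^{1/2-\delta}),\qquad G(I)=O_u(\ell^{1/2+\epsilon}).\tag{6.3}$$

By Lemma 6.2, $\max_{\ell\ge g_n}|\hat\lambda_I-\lambda_0|=o_p(1)$. With probability tending to one, all these estimators are therefore interior to $\Theta_1$, and their first-order conditions read

$$\bar P_I(\hat\lambda_I-\lambda_0)=\frac1\ell\sum_{t\in I}\widetilde D_t(\lambda_0),\qquad\bar P_I=\int_0^1\frac1\ell\sum_{t\in I}\widetilde P_t\big(\lambda_0+u(\hat\lambda_I-\lambda_0)\big)\,du.\tag{6.4}$$

By (6.2), $\bar P_I=\Sigma+o_p(1)$ uniformly over $\ell\ge g_n$. Hence (6.3) and (6.4) yield

$$\hat\lambda_I-\lambda_0=O_u(\ell^{-1/2+\epsilon})\quad\text{for every }\epsilon>0.\tag{6.5}$$

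Substituting (6.5) into (6.2) gives (b), and also $\bar P_I=\Sigma+O_u(\ell^{-\delta})$. Substituting this into (6.4), and using (6.3) and (6.5) with $\epsilon<\delta$, gives (a).

For (c), abbreviate $D_t(\lambda_0)$ to $D_t$, and let $\bar D=E_{(t-k,t]}D_t$. Then

$$\|D_tD_t'-E_{(t-k,t]}D_tD_t'\|_{1+\iota/2}\le2\|D_tD_t'-\bar D\bar D'\|_{1+\iota/2}\le4\|D_t\|_{2+\iota}\|D_t-\bar D\|_{2+\iota}.$$

So $\{D_tD_t'\}$ is $L^{1+\iota/2}(\nu)$ NED, and Theorem 2.1 gives

$$\sum_{t\in I}D_tD_t'=\ell\Omega+O_u(\ell^{1-\delta}).\tag{6.6}$$

Put $\rho=1+\iota\in(1,2]$ and $d_t=|\widetilde D_t(\lambda_0)-D_t|$. When $\hat\lambda_I\in\Theta_1$, the difference $r_t=\widetilde D_t(\hat\lambda_I)-D_t$ satisfies $|r_t|\le d_t+(H_t+e_t)|\hat\lambda_I-\lambda_0|$. The 2-norm of a finite sequence is at most its $\rho$-norm and at most its 1-norm, so

$$\Big(\sum_{t\in I}|r_t|^2\Big)^{1/2}\le\Big(\sum_{t\in I}d_t^\rho\Big)^{1/\rho}+|\hat\lambda_I-\lambda_0|\Big[\Big(\sum_{t\in I}H_t^\rho\Big)^{1/\rho}+\sum_{t\in I}e_t\Big].$$

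Assumption 3.3(iii) gives $Ed_t^\rho\le Ct^{-\kappa}$ for some $\kappa>1/2$. By Lemma 6.1, the first term on the right is $O_u(\ell^{1/(2\rho)})$. By (6.1) and Lemma 6.1, the bracket is $O_u(\ell^{1/\rho})+O_u(\ell^{1-\delta})$. Taking $\epsilon$ small in (6.5) and decreasing $\delta$, we find that the left side is $O_u(\ell^{1/2-\delta})$. Now (c) follows from (6.6) and the Cauchy–Schwarz inequality. □

It remains to treat a Gaussian statistic. Put $\ell_k=\min(k,n-k)$ and

$$T_k=\Big(\frac{k(n-k)}n\Big)^{1/2}\Omega^{-1/2}\Big(\frac{G([1,k])}k-\frac{G((k,n])}{n-k}\Big),\qquad1\le k<n.$$

Let $V$ be the continuous, centered, stationary Gaussian process in $R^m$ with $EV(u)V'(v)=e^{-|u-v|/2}I_m$. We use the classical extreme value theorem for this Ornstein–Uhlenbeck process: for $c>0$ and $z\in R$,

$$P\Big(A_n\sup_{0\le u\le c\log n}|V(u)|-B_n\le z\Big)\to\exp(-ce^{-z}).\tag{6.7}$$

It goes back to [10] for $m=1$ and to [14] for general $m$. The form (6.7), with its dependence on $c$, is Lemma SA-32 of [5].

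LEMMA 6.4. *Let $M_n=\max_{\ell_k>\log n}|T_k|$. Then*

$$P(A_nM_n-B_n\le z)\to\exp(-2e^{-z})\qquad\text{and}\qquad\max_{\ell_k\le\log n}|T_k|=O_p(g_n^{1/2}).$$

PROOF. For $j\le k$, direct calculation gives $ET_jT_k'=[j(n-k)/(k(n-j))]^{1/2}I_m$. Hence $(T_k)$ has the same law as $(V(u_k))$, where $u_k=\log[k/(n-k)]$.

The points $u_k$ with $\ell_k>\log n$ span an interval of length $(2+o(1))\log n$. Their gaps satisfy $u_{k+1}-u_k\le1/\ell_k+1/\ell_{k+1}$. Doob's inequality for the Brownian motion $s^{1/2}V(\log s)$ gives

$$E\sup_{0\le u\le v}|V(u)-V(0)|^4\le Cv^2,\qquad v\le1.$$

Summing over the gaps, we see that the largest oscillation of $V$ within a gap has fourth moment $O(1/\log n)$. It is therefore $o_p(1/A_n)$. The first assertion follows from stationarity and (6.7), on letting $c$ approach 2 from both sides.

For large $n$, the remaining $u_k$ lie in two intervals of length at most $2\log\log n$. The second assertion follows from (6.7) with $\log n$ in place of $n$. □

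PROOF OF THEOREM 3.1. Suppose first that $\ell_k\ge g_n$. By Lemma 6.3(b) and (c), uniformly in such $k$,

$$\hat\Sigma_n(k)/n=\Sigma+O_p(n^{-\delta}),\qquad\hat\Omega_n(k)/n=\Omega+O_p(n^{-\delta}).$$

Since $k(n-k)/n\le\ell_k$, Lemma 6.3(a) and (3.1) then give, again uniformly,

$$W_n(k)^{1/2}=\big[1+O_p(n^{-\delta})\big]\big[\,|T_k|+O_p(\ell_k^{-\delta})\big].$$

By Lemma 6.4, it follows that

$$\max_{\ell_k>\log n}W_n(k)^{1/2}=M_n+o_p(1/A_n),\qquad\max_{g_n\le\ell_k\le\log n}W_n(k)=O_p(g_n).\tag{6.8}$$

Now let $\ell_k<g_n$. By Lemma 6.3, the longer segment contributes $n[\Omega+o_p(1)]$ to $\hat\Omega_n(k)$ and $O_p(n)$ to $\hat\Sigma_n(k)$. The shorter segment $I$ contributes a nonnegative definite matrix to $\hat\Omega_n(k)$. Thus $|\hat\Omega_n^{-1}(k)|=O_p(1/n)$ uniformly in $k$.

We claim that $\hat\Sigma_I=O_p(n)$ uniformly as well. Given $\epsilon>0$, Lemma 6.2 provides an $N$ such that, with probability at least $1-\epsilon$, every $I\in\mathcal I_n$ with $\ell\ge N$ has $\hat\lambda_I\in\Theta_1$. On this event there are three cases.

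- If $\ell\ge N$, then $|\hat\Sigma_I|\le\sum_{t\le n}(H_t+e_t)=O_p(n)$.
- If $I$ is an initial segment with $\ell<N$, then $|\hat\Sigma_I|\le\sum_{t<N}\sup_\Theta|\widetilde P_t|$, which is finite and does not depend on $n$.
- The final segments with $\ell<N$ are finite in number. In part (a) they are covered by (3.3), and in part (b) they do not occur once $j_n\ge N$.

This proves the claim. Since $\Theta$ is bounded, (3.1) now gives

$$W_n(k)\le C\,\frac{\ell_k}{n}\,|\hat\Sigma_n(k)|^2\,|\hat\Omega_n^{-1}(k)|=O_p(g_n),\tag{6.9}$$

uniformly over the admissible $k$ with $\ell_k<g_n$.

By Lemma 6.4, $M_n/A_n\to1$ in probability, whereas $g_n=o(A_n^2)$. So (6.8) and (6.9) show that, with probability tending to one, the maximum in either part of the theorem is attained where $\ell_k>\log n$. Consequently,

$$P\Big(A_n\max_kW_n(k)^{1/2}-B_n\le z\Big)\to\exp(-2e^{-z}).$$

Finally, $A_n[b_n(m)+a_n(m)x]^{1/2}=(B_n^2+B_nx)^{1/2}=B_n+x/2+o(1)$. The limit law is continuous, so taking $z=x/2$ proves both parts. □
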